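# Large deviations for fully coupled slow–fast systems driven by fractional Brownian motion, in all scaling regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle for a slow–fast system whose slow component is driven by a fractional Brownian motion with Hurst index $H\in(1/2,1)$. All four coefficients may depend on both variables, and the noise intensity $\varepsilon$ and the fast time scale $\delta$ may tend to zero at arbitrary relative rates. When $\delta\asymp\varepsilon$, the rate function couples the fractional Cameron–Martin norm with a Donsker–Varadhan functional. The fast noise may be degenerate.

## 1. Introduction

Consider, on $[0,1]$ and in $\mathbb R^m\times\mathbb R^n$,
$$
\begin{aligned}
dX_t&=f(X_t,Y_t)\,dt+\sqrt\varepsilon\,\sigma(X_t,Y_t)\,dB_t,\\
dY_t&=\delta^{-1}b(X_t,Y_t)\,dt+\delta^{-1/2}a(X_t,Y_t)\,dW_t .
\end{aligned}\tag{1}
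$$
Here $B$ is a fractional Brownian motion in $\mathbb R^d$ with index $H\in(1/2,1)$, and $W$ is an independent Brownian motion in $\mathbb R^{d'}$. The integrals are Young and Itô integrals respectively. Any finite horizon reduces to $[0,1]$ by scaling.

### Previous results

- Inahama, Xu and Yang [IXY] proved a large deviation principle (LDP) for $X$ in $C^\alpha$, $\alpha<1/2$, when $\sigma=\sigma(x)$ and $\delta=o(\varepsilon)$.
- W. Xu [X] obtained all $\alpha<H$ and uniformity over compact sets of initial data, with time-dependent slow coefficients. Again $\sigma$ does not depend on $y$, and $\delta=o(\varepsilon)$.
- Gailus and Gasteratos [GG] allow $\sigma=\sigma(x,y)$ if $H>3/4$ and $\delta\ll\varepsilon\ll\delta^{2\varrho}$ for some $\varrho\in(2-2H,1/2)$. Their leading-order fast dynamics is uniformly elliptic and independent of $x$. Their model also has Brownian and singular drift terms that are absent from (1).
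- There are versions of [IXY] for $H<1/2$ [YX] and in infinite dimensions [XXYP]. Section 3 of [XXYP] explains why the method used there fails unless $\delta=o(\varepsilon)$.

For Brownian slow noise, the regime $\delta\asymp\varepsilon$ is well studied [Lip, DS, P]. I know of no earlier LDP for (1) with fractional noise outside the regime $\delta=o(\varepsilon)$.

The introduction of [X] also cites a 2026 paper, with first author Li, that applies stochastic sewing to fully coupled systems. I have not been able to consult it, and it may overlap with the case $\delta=o(\varepsilon)$ below.

### What is new

1. **All regimes.** We treat $\delta/\varepsilon\to c$ for every $c\in[0,\infty]$, jointly for $X$ and the occupation measure of $Y$. For $c>0$ we need one structural condition on $a$. It covers both uniformly elliptic noise and arbitrarily degenerate noise $a=a(x)$, and it cannot be omitted.
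2. **Full coupling for every $H>1/2$.** The coefficient $\sigma$ may depend on $(x,y)$, with feedback from $X$ to $Y$. The restrictions $H>3/4$ and $\varepsilon\ll\delta^{2\varrho}$ are not needed.

The main theorem of [IXY] is a special case, with no added hypothesis.

The proof has two main ingredients. The first is a sub-Gaussian bound for $\int\sigma(X,Y)\,dB$ that is uniform in $\delta$. It builds on the martingale decomposition in Lê's stochastic sewing lemma [Lê] and on Hairer and Li's idea of freezing the slow variable in the fast equation [HL]. The second is a lower bound obtained by coupling $Y$ to a concatenation of independent controlled diffusions with constant marginals. No ergodicity of the controlled dynamics is required.

## 2. The theorem

We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms, $[\cdot]_\alpha$ for the Hölder seminorm, $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and $\|\cdot\|_{L^2}$, $\|\cdot\|_\infty$ for norms in time.

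**(H1)** The functions $f,\sigma,a$ are Lipschitz, $b$ is locally Lipschitz, and $|\sigma(x,y)|+|a(x,y)|\le L(1+|x|)$.

**(H2)** For some $\lambda>0$ and all $x,x',y,y'$,
$$2\langle y-y',b(x,y)-b(x',y')\rangle+|a(x,y)-a(x',y')|^2\le-\lambda|y-y'|^2+L|x-x'|^2 .$$

**(H3)** There is a Borel matrix function $U$ with $a(x,y)U(x,y,y')=a(x,y')$ such that, for every $R$,
$$\sup_{|x|\le R}|U(x,y,y')-\mathrm{Id}|\le L_R\,(1\wedge|y-y'|).$$

Assumptions (A1)–(A3) of [IXY] imply (H1) and, by Young's inequality, (H2). Condition (H3) holds with $U=\mathrm{Id}$ if $a=a(x)$. If $aa^\top$ is uniformly elliptic, it holds with
$$U=\mathrm{Id}+\big(a^\top(aa^\top)^{-1}\big)(x,y)\,\big(a(x,y')-a(x,y)\big).$$
Set $\alpha_*=H$ if $|f(x,y)|\le L(1+|x|)$, as in [IXY], and $\alpha_*=1/2$ otherwise.

We use the standard representation [N, §5.1] of $B$ by a Brownian motion $\beta$:
$$B_t=\int_0^t\Big(\int_s^tk(r,s)\,dr\Big)d\beta_s,\qquad k(r,s)=c_H(r/s)^{H-1/2}(r-s)^{H-3/2}\mathbf 1_{\{0<s<r\}}.$$
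Let $\mathcal Ku(r)=\int k(r,s)u_s\,ds=r^{H-1/2}\int_0^1k(1,z)u_{rz}\,dz$. By Minkowski's inequality, $\mathcal K$ is bounded on $L^2(0,1)$, with norm at most $\int_0^1k(1,z)z^{-1/2}dz<\infty$. The Cameron–Martin space $\mathcal H$ of $B$ consists of the paths $h=\int_0^\cdot\mathcal Ku$, with $\|h\|_{\mathcal H}=\|u\|_{L^2}$.

Let $(\mathcal F_t)$ be the augmented filtration of $(\beta,W)$. A *strong solution* of (1) is an $(\mathcal F_t)$-adapted solution whose paths are Hölder of some order greater than $1-H$. Young's estimate then gives $X\in C^\alpha$ for all $\alpha<H$. The theorem applies to any strong solution. A unique one exists if, in addition to (H1), $b$ and $\nabla\sigma$ are Lipschitz [GN, Theorem 2.2].

We consider a sequence of parameters and deterministic initial data, whose index we suppress, such that $\varepsilon,\delta\in(0,1]$ and
$$\theta:=\varepsilon+\delta\to0,\qquad \delta/\theta\to\kappa\in[0,1],\qquad X_0\to x_0,\qquad Y_0\text{ is bounded}.$$
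Thus $\kappa=0$ means $\delta=o(\varepsilon)$, and $\kappa=1$ means $\varepsilon=o(\delta)$.

For functions $g$ of $y$, put
$$\mathcal L_xg=b(x,\cdot)\cdot\nabla g+\tfrac12\operatorname{tr}\big(aa^\top(x,\cdot)\nabla^2g\big),\qquad \mathcal Q_xg=\mathcal L_xg+\tfrac12|a(x,\cdot)^\top\nabla g|^2 .$$
The Donsker–Varadhan functional is
$$J(x,\mu)=\sup_{g\in C_c^\infty(\mathbb R^n)}\Big(-\int\mathcal Q_xg\,d\mu\Big)\in[0,\infty].$$

Let $\mathcal M$ be the space of probability measures $\nu=dt\,\nu_t(dy)$ on $[0,1]\times\mathbb R^n$, with the weak topology. The occupation measure $\Lambda\in\mathcal M$ is defined by $\int G\,d\Lambda=\int_0^1G(t,Y_t)\,dt$. Set
$$Z=(X,\sqrt\varepsilon\beta,\Lambda)\in\mathcal E:=C([0,1];\mathbb R^m)\times C_0([0,1];\mathbb R^d)\times\mathcal M,$$
where $C_0$ denotes paths starting at $0$.

Call $(\phi,w,\nu)\in\mathcal E$ *admissible* if $w$ is absolutely continuous with $\dot w\in L^2$, if $\int|y|^2d\nu<\infty$, and if
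$$\phi_t=x_0+\int_0^t\!\!\int\big[f(\phi_s,y)+\sigma(\phi_s,y)\,\mathcal K\dot w(s)\big]\nu_s(dy)\,ds\quad\text{for all }t.\tag{2}$$
For admissible triples define
$$\mathcal I(\phi,w,\nu)=\frac{\|\dot w\|_{L^2}^2}{2(1-\kappa)}+\frac1\kappa\int_0^1J(\phi_t,\nu_t)\,dt,\tag{3}$$
with the conventions $0/0=0$ and $c/0=\infty$ for $c>0$. For other triples set $\mathcal I=\infty$.

By (H2) and synchronous coupling, the semigroup of $\mathcal L_x$ is a strict contraction in the Wasserstein distance $W_2$. It therefore has a unique invariant probability measure $\mu_x$ with finite second moment. The same coupling shows that $x\mapsto\mu_x$ is $W_2$-Lipschitz. Write $\bar f(x)=\int f(x,y)\mu_x(dy)$ and $\bar\sigma(x)=\int\sigma(x,y)\mu_x(dy)$.

**Theorem 1.** *Let $H\in(1/2,1)$. Assume (H1) and (H2), and also (H3) if $\kappa>0$.*

*(i) $Z$ satisfies the LDP in $\mathcal E$ with speed $1/\theta$ and good rate function $\mathcal I$.*

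*(ii) For every $\alpha<\alpha_*$, $X$ satisfies the LDP in $C^\alpha([0,1];\mathbb R^m)$ with speed $1/\theta$ and good rate function $I(\phi)=\inf_{w,\nu}\mathcal I(\phi,w,\nu)$.*

*(iii) If $\delta=o(\varepsilon)$, the speed may be taken to be $1/\varepsilon$, and*
$$I(\phi)=\inf\Big\{\tfrac12\|h\|_{\mathcal H}^2:\ \phi=x_0+\int_0^\cdot\bar f(\phi_s)\,ds+\int_0^\cdot\bar\sigma(\phi_s)\,dh_s\Big\}.$$

### Examples and sharpness

In these examples $m=n=1$ and $b=-y$. In the first three, $a=1$. The law $N(c,1/2)$ is then invariant for the drift $c-y$, so $J(x,N(c,1/2))\le c^2/2$.

- **The two noises interact in the critical regime.** Take $f=0$ and $\sigma=\sin y$. For $\kappa\in\{0,1\}$, only the constant path has finite rate. For $0<\kappa<1$, taking $\nu_t=N(1,1/2)$ shows that every path in $x_0+\mathcal H$ has finite rate.
- **The theorem fails at $H=1/2$.** Take $f=0$ and $\sigma=(\cos y,\sin y)$, with the Itô integral. Then $X-X_0$ is $\sqrt\varepsilon$ times a standard Brownian motion. Since $|\bar\sigma|<1$, formula (iii) is false.
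- **The Hölder range is optimal.** We cannot take $\alpha=H$, since $B\notin C^H$. For $f=y$, $\sigma=0$ and $\kappa>0$, we have $I(\phi)\le\|\dot\phi\|_{L^2}^2/(2\kappa)$ whenever $\phi_0=x_0$. The level sets are then not compact in $C^{1/2}$.
- **(H3) cannot be omitted when $\kappa>0$.** Take $a=\sin y$, $f=y$, $\sigma=0$ and $Y_0=0$. Then (H1) and (H2) hold, $Y\equiv0$, and $X$ is constant. But for a probability measure $\mu=\psi^2dy$ with $\psi\in C_c^\infty((1,2))$, integration by parts gives $|\int\mathcal L_xg\,d\mu|\le C\|ag'\|_{L^2(\mu)}$. Hence $J(x,\mu)<\infty$, and $I$ is finite on a nonconstant path.

## 3. A sub-Gaussian estimate uniform in $\delta$

Fix $\alpha\in(1-H,\alpha_*)$. It suffices to prove the theorem for such $\alpha$. In Sections 3 and 4, constants $C$ depend only on $H$, $\alpha$, the coefficients and a bound on the initial data.

From (H1) and (H2) with $(x',y')=(0,0)$,
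$$2\langle y,b(x,y)\rangle+|a(x,y)|^2\le-\tfrac\lambda2|y|^2+C(1+|x|^2).\tag{4}$$
For $R\ge1$, an *$R$-input* is a continuous adapted process $\xi$ in $\mathbb R^m$ with $|\xi|\le R$. Its *response* $\eta$ solves
$$d\eta=\delta^{-1}b(\xi,\eta)\,dt+\delta^{-1/2}a(\xi,\eta)\,dW,\qquad\eta_0=Y_0 .$$
By (H1) and (4), this equation has a unique global solution, and its second moments are bounded in time.

**Lemma 2.** *For $p\ge2$, $\big\|\|\eta\|_{L^2}\big\|_p\le CR(1+\sqrt{\delta p})$.*

*Proof.* Let $V=\|\eta\|_{L^2}^2$. Itô's formula and (4) give $\frac\lambda2V\le CR^2+M_1$, where $M=2\sqrt\delta\int\langle\eta,a\,dW\rangle$ satisfies $\langle M\rangle_1\le C_1\delta R^2V$. With $q=\lambda/(2C_1\delta R^2)$, it follows that
$$\tfrac\lambda4V\le CR^2+M_1-\tfrac q2\langle M\rangle_1 .$$
Since $\mathbb E\exp(qM_1-\frac{q^2}2\langle M\rangle_1)\le1$, we get $\mathbb P(V>CR^2(1+\delta z))\le e^{-z}$ for all $z>0$. Integrating this tail bound proves the lemma. ∎

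Let $k_N=k\,\mathbf 1_{\{r-s>2^{-N}\}}\in L^2((0,1)^2)$. Choose $\tilde k_N\in C_c^\infty((0,1)^2)$ with $\|\tilde k_N-k_N\|_{L^2}\le2^{-N}$, and set
$$S_Nw(r)=-\int_0^1\partial_s\tilde k_N(r,s)\,w_s\,ds .$$
Each $S_N$ is bounded for the supremum norm. By integration by parts and dominated convergence,
$$S_Nw\to\mathcal K\dot w\ \text{ in }L^2\quad\text{whenever }\dot w\in L^2.\tag{5}$$

**Proposition 3.** *There are $C,\gamma>0$ and $p_0\ge2$ with the following property. Let $\xi$ be an $R$-input with response $\eta$, let $F=\sigma(\xi,\eta)$, and let $p\ge p_0$. If $A:=R\sqrt p+\|[\xi]_\alpha\|_p$ is finite, then*
$$\Big\|\Big[\int_0^\cdot F\,dB\Big]_\alpha\Big\|_p\le CA,\qquad \Big\|\sup_t\Big|\int_0^tF\,dB-\int_0^tF_r\,S_N\beta(r)\,dr\Big|\Big\|_p\le C2^{-\gamma N}A .$$
*The constants do not depend on $\delta,R,p,N$ or $\xi$.*

*Proof.* For $i\ge0$ put $\ell=2^{-i}$ and
$$\zeta^i_r=\int k(r,s)\mathbf 1_{\{\ell/2<r-s\le\ell\}}\,d\beta_s,\qquad \Gamma^i_t=\int_0^tF_r\zeta_r^i\,dr,$$
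using a jointly measurable version of $\zeta^i$. The Gaussian vector $\zeta^i_r$ satisfies
$$\mathbb E|\zeta_r^i|^2\le C\ell^{2H-3}\int_{(r-\ell)^+}^r(r/s)^{2H-1}ds\le C\ell^{2H-2}.$$
Indeed, $r/s\le2$ if $r\ge2\ell$, and otherwise the integral is at most $r/(2-2H)$. Hence $\|\zeta_r^i\|_q\le C\sqrt q\,\ell^{H-1}$ for all $q\ge1$. Since $|F|\le CR$,
$$\|\Gamma^i_t-\Gamma^i_s\|_p\le CA\,\ell^{H-1}(t-s)\qquad(s<t).\tag{6}$$

We improve this bound when $t-s>\ell$. Define
$$I_j=[j\ell,(j+1)\ell]\cap[s,t],\qquad s_j=(j-1)^+\ell,$$
$$D_j=\int_{I_j}F_r\zeta_r^i\,dr,\qquad m_j=\mathbb E[D_j\mid\mathcal F_{s_j}].$$
At most $3(t-s)/\ell$ of the intervals $I_j$ have positive length. On $I_j$, the process $\zeta^i$ depends only on increments of $\beta$ after $s_j$. It is therefore independent of $\mathcal F_{s_j}\vee\sigma(W)$.

*The centred part.* Since $|D_j|\le CR\int_{I_j}|\zeta^i_r|\,dr$, independence gives
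$$\mathbb E\big[|D_j-m_j|^q\mid\mathcal F_{s_j}\big]\le(CR\sqrt q\,\ell^H)^q\qquad(q\ge1).$$
The conditional mean of $D_j-m_j$ is zero. The moment characterisation of sub-Gaussian variables therefore yields
$$\mathbb E\big[e^{z\cdot(D_j-m_j)}\mid\mathcal F_{s_j}\big]\le e^{CR^2\ell^{2H}|z|^2}\qquad(z\in\mathbb R^m).$$
Since $D_j$ is $\mathcal F_{s_{j+2}}$-measurable, we can iterate this bound over even $j$ and over odd $j$ separately. This gives
$$\Big\|\sum_j(D_j-m_j)\Big\|_p\le CR\sqrt p\,\ell^{H-1/2}(t-s)^{1/2}.\tag{7}$$

*The conditional means.* Let $\tilde\eta$ solve the fast equation from time $s_j$, starting at $\eta_{s_j}$, with the input frozen at $\xi_{s_j}$. Put $\tilde F=\sigma(\xi_{s_j},\tilde\eta)$. This process is $\mathcal F_{s_j}\vee\sigma(W)$-measurable, so
$$m_j=\mathbb E\Big[\int_{I_j}(F_r-\tilde F_r)\zeta^i_r\,dr\Bigm|\mathcal F_{s_j}\Big].$$
Apply Itô's formula to $\delta|\eta-\tilde\eta|^2$, which vanishes at $s_j$. Using (H2) and dropping the nonnegative terminal value, we get
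$$\lambda\,\mathbb E\Big[\int_{s_j}^{(j+1)\ell}|\eta_r-\tilde\eta_r|^2dr\Bigm|\mathcal F_{s_j}\Big]\le L\,\mathbb E\Big[\int_{s_j}^{(j+1)\ell}|\xi_r-\xi_{s_j}|^2dr\Bigm|\mathcal F_{s_j}\Big].$$
The parameter $\delta$ does not appear in this inequality. As $\sigma$ is Lipschitz, the conditional Cauchy–Schwarz inequality gives
$$|m_j|\le C\ell^{\alpha+1/2}\,\mathbb E\big[[\xi]_\alpha^2\mid\mathcal F_{s_j}\big]^{1/2}\,\ell^{H-1/2}.$$
Since $p\ge2$, it follows that
$$\Big\|\sum_jm_j\Big\|_p\le C\|[\xi]_\alpha\|_p\,\ell^{H+\alpha-1}(t-s).\tag{8}$$

*Summing the scales.* Choose $\alpha'\in(\alpha\vee\frac12,H)$ and put $\gamma=\min(H-\alpha',H+\alpha-1)>0$. Use (6) when $t-s\le\ell$, and (7) and (8) otherwise. In both cases,
$$\|\Gamma_t^i-\Gamma_s^i\|_p\le CA\,2^{-\gamma i}(t-s)^{\alpha'} .$$
Dyadic chaining then gives, uniformly in $p\ge p_0:=2/(\alpha'-\alpha)$,
$$\|[\Gamma^i]_\alpha\|_p\le CA\,2^{-\gamma i}\sum_{l\ge0}2^{l(\alpha+1/p-\alpha')}\le CA\,2^{-\gamma i}.\tag{9}$$

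The same argument applies with $F$ replaced by the identity matrix, in which case $m_j=0$. It shows that $\sum_i\int_0^\cdot\zeta^i_r\,dr$ converges almost surely in every Hölder space of order less than $H$. By the stochastic Fubini theorem, the sum is $B$. The paths of $F$ are Hölder of some order greater than $1-H$, so continuity of the Young integral gives $\int_0^\cdot F\,dB=\sum_i\Gamma^i$.

The first assertion now follows from (9). The second follows by summing (9) over $i\ge N$ and using
$$\Big\|\int_0^1\Big|S_N\beta(r)-\sum_{i<N}\zeta_r^i\Big|\,dr\Big\|_p\le C\sqrt p\,\|\tilde k_N-k_N\|_{L^2}\le C\sqrt p\,2^{-N}.\qquad∎$$

## 4. Exponential estimates for the system

Define
$$E_N=\sup_t\Big|X_t-X_0-\int_0^t\big[f(X_s,Y_s)+\sigma(X_s,Y_s)\,S_N(\sqrt\varepsilon\beta)(s)\big]ds\Big| .$$

**Proposition 4.** *Let $M>0$.*

*(a) There is $R$ such that $\limsup\theta\log\mathbb P(\|X\|_\infty+[X]_\alpha+\|Y\|_{L^2}>R)\le-M$.*

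*(b) For every $\rho>0$ and all sufficiently large $N$, $\limsup\theta\log\mathbb P(E_N>\rho)\le-M$.*

*Proof.* Let $R_0=1+\sup|X_0|$, the supremum being over the sequence. For $R\ge R_0$, let $X^R$ be $X$ stopped when $|X|$ first reaches $R$.

Let $\xi$ be $X^R$ stopped, in addition, when its running $\alpha$-Hölder seminorm reaches a level $R'$. That running seminorm is continuous, because $X$ is Hölder of order greater than $\alpha$. Thus $\xi$ is an $R$-input with $[\xi]_\alpha\le R'$. By pathwise uniqueness, its response $\eta$ equals $Y$ up to the stopping time.

By the definition of $\alpha_*$, and the Cauchy–Schwarz inequality if $\alpha_*=1/2$,
$$\Big[\int_0^\cdot f(\xi,\eta)\,ds\Big]_\alpha\le C(R+\|\eta\|_{L^2}).$$
Lemma 2 and Proposition 3 therefore give
$$\|[\xi]_\alpha\|_p\le CR(1+\sqrt{\theta p})+C\sqrt\varepsilon\,\|[\xi]_\alpha\|_p .$$
For small $\varepsilon$, absorb the last term and let $R'\to\infty$. From now on take $p=M/\theta$, which eventually exceeds $p_0$. We obtain
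$$\|[X^R]_\alpha\|_p\le C_2R(1+\sqrt M),\tag{10}$$
with $C_2$ independent of $R$. For this $p$, Markov's inequality says that $\|V\|_p\le c$ implies $\mathbb P(|V|>ec)\le e^{-M/\theta}$.

Suppose $\|X\|_\infty\ge2^lR_0$. Then for some $1\le i\le l$, the process $|X|$ passes from $2^{i-1}R_0$ to $R=2^iR_0$ in time at most $1/l$. For this $R$ we have $[X^R]_\alpha\ge Rl^\alpha/2$. Choose $l$ with $l^\alpha/2>eC_2(1+\sqrt M)$. Then (10) gives
$$\mathbb P(\|X\|_\infty\ge2^lR_0)\le le^{-M/\theta}.$$

Now fix $R=2^lR_0$. On $\{\|X\|_\infty<R\}$, the pair $(X,Y)$ coincides with $X^R$ and its response. Part (a) follows from (10) and Lemma 2. By (10) and the second estimate of Proposition 3,
$$\|E_N\mathbf 1_{\{\|X\|_\infty<R\}}\|_p\le C2^{-\gamma N}R(1+\sqrt M).$$
This proves (b). ∎

## 5. The Donsker–Varadhan functional

Let $\mathcal T$ be the space of smooth functions on $[0,1]\times\mathbb R^n$ with compact support. The operators $\nabla$, $\mathcal L$ and $\mathcal Q$ act in $y$ only. For $g\in\mathcal T$, put
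$$\Psi_g(\phi,\nu)=-\int\mathcal Q_{\phi_t}g\,d\nu .$$
This is a continuous function of $(\phi,\nu)$. The Riesz representation argument in the next lemma is classical; compare [DG].

**Lemma 5.** *We have $\sup_{g\in\mathcal T}\Psi_g(\phi,\nu)=\int_0^1J(\phi_t,\nu_t)\,dt=:\mathcal J$. If $\mathcal J<\infty$, there is a Borel $v\in L^2(\nu;\mathbb R^{d'})$ with $\frac12\int|v|^2d\nu\le\mathcal J$ and*
$$\int\big[\mathcal L_{\phi_t}g+a(\phi_t,y)v(t,y)\cdot\nabla g\big]d\nu=0\qquad\text{for all }g\in\mathcal T.\tag{11}$$

*Proof.* The inequality $\le$ is clear. For the converse, take a countable family $g_1=0,g_2,\dots$ in $C_c^\infty(\mathbb R^n)$ that contains, for each ball of integer radius, a $C^2$-dense subset of the test functions supported in that ball. Then $J(\phi_t,\nu_t)=\sup_iq_i(t)$, where $q_i(t)=-\int\mathcal Q_{\phi_t}g_i\,d\nu_t$.

Partition $[0,1]$ into Borel sets $A_1,\dots,A_l$ with $q_i=\max_{j\le l}q_j$ on $A_i$. Approximate each $\mathbf 1_{A_i}$ boundedly and almost everywhere by smooth functions $\chi_i$, and test with $\sum_i\chi_i(t)g_i(y)$. This gives $\sup_g\Psi_g\ge\int\max_{i\le l}q_i\,dt$. Now let $l\to\infty$.

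Suppose $\mathcal J<\infty$. Optimising the inequality $\Psi_{sg}\le\mathcal J$ over $s\in\mathbb R$ gives
$$\Big|\int\mathcal L_{\phi_t}g\,d\nu\Big|\le\sqrt{2\mathcal J}\,\|a^\top\nabla g\|_{L^2(\nu)} .$$
The Riesz representation theorem provides $v$. ∎

We use the Ambrosio–Figalli–Trevisan superposition principle, in the following special case of [BRS, Theorem 1.1].

> Let $\pi$ be a probability measure on a Euclidean space. Let $\mathsf b,\mathsf a$ be Borel coefficients with $\mathsf b\in L^1_{\rm loc}(\pi)$ and $\int(|\mathsf a(z)|^2+|\langle\mathsf b(z),z\rangle|)\,\pi(dz)<\infty$. Suppose that $\int[\mathsf b\cdot\nabla g+\frac12\operatorname{tr}(\mathsf a\mathsf a^\top\nabla^2g)]\,d\pi=0$ for all $g\in C_c^\infty$. Then, on any compact time interval, the associated martingale problem has a continuous solution all of whose one-time marginals equal $\pi$.

As usual, a solution of the martingale problem gives a weak solution of the stochastic equation.

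**Lemma 6.** *Let $\phi$ be continuous, and let $\pi$ be a probability measure on $[0,1]\times\mathbb R^n$ with $\int|y|^2d\pi<\infty$. Let $v\in L^2(\pi)$ satisfy (11) with $\pi$ in place of $\nu$. Then on any compact time interval there is a weak solution of*
$$d\hat Y=\delta^{-1}\big[b(\phi_\tau,\hat Y)+a(\phi_\tau,\hat Y)v(\tau,\hat Y)\big]dt+\delta^{-1/2}a(\phi_\tau,\hat Y)\,d\hat W,\qquad d\tau=0,\tag{12}$$
*such that $(\tau,\hat Y_t)$ has law $\pi$ at every time $t$.*

*Proof.* Apply the superposition principle in the variable $(\tau,y)$. Only the integrability of $\langle y,b\rangle$ needs proof.

Take a smooth concave function $\psi$ on $[0,\infty)$ with $\psi'=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Testing (11) with $l\psi(|y|^2/l)$ gives
$$-2\int\psi'(|y|^2/l)\,\langle y,b\rangle\,d\pi\le\int\big(2|y||av|+|a|^2\big)\,d\pi<\infty .$$
By (4), $-\langle y,b\rangle$ is bounded below. Fatou's lemma, as $l\to\infty$, finishes the proof. ∎

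In particular, for $\mu$ with finite second moment,
$$J(x,\mu)=0\iff\mu=\mu_x.\tag{13}$$
To see this, scale $g$ to find that $J(x,\mu)=0$ exactly when $\int\mathcal L_xg\,d\mu=0$ for all test functions $g$. Itô's formula gives this identity for $\mu_x$. Conversely, if the identity holds, Lemma 6 with $\phi\equiv x$ and $v=0$ gives a solution of the frozen equation with constant marginal $\mu$. Uniqueness in law shows that $\mu$ is invariant.

## 6. The local upper bound

Fix $z=(\phi,w,\nu)\in\mathcal E$. Let $O_r$ be the open ball of radius $r$ about $z$, for a metric inducing the topology of $\mathcal E$.

**Proposition 7.** $\displaystyle \ell(z):=-\lim_{r\downarrow0}\limsup\theta\log\mathbb P(Z\in O_r)\ge\mathcal I(z)$.

*Proof.* We may assume that $\ell(z)<M<\infty$.

*The cost.* We use exponential martingales, as in the Brownian case [Lip, P]. For $\psi\in C_c^\infty((0,1);\mathbb R^d)$, let
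$$\Phi_\psi(w)=-\int_0^1\dot\psi\cdot w\,dt-\tfrac12\|\psi\|_{L^2}^2 .$$
For $g\in\mathcal T$, consider the martingale
$$\varepsilon^{-1/2}\int_0^\cdot\psi\cdot d\beta+\delta^{-1/2}\int_0^\cdot\nabla g(t,Y_t)\cdot a(X_t,Y_t)\,dW_t .$$
By Itô's formula for $g(t,Y_t)$, its stochastic exponential at time $1$ equals
$$\exp\big(\varepsilon^{-1}\Phi_\psi(\sqrt\varepsilon\beta)+\delta^{-1}\Psi_g(X,\Lambda)+O(1)\big).$$
The $O(1)$ term is bounded by $2\sup|g|+\sup|\partial_tg|$, and the expectation of the exponential is at most $1$.

Choose $\psi$ so that either $\psi=0$ or $\Phi_\psi(w)>0$, and choose $g$ so that either $g=0$ or $\Psi_g(\phi,\nu)>0$. Markov's inequality and continuity give
$$\ell(z)\ge\frac{\Phi_\psi(w)}{1-\kappa}+\frac{\Psi_g(\phi,\nu)}\kappa,$$
with the conventions of (3). Take suprema over $\psi$ and $g$, and use Lemma 5. It follows that $\dot w\in L^2$ and that $\ell(z)$ is at least the right side of (3).

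*Admissibility.* Take $R$ from Proposition 4(a). Fix $\rho>0$, and take $N$ large enough for Proposition 4(b). Since $\ell(z)<M$, for every $r>0$ the event
$$\{Z\in O_r,\ \|Y\|_{L^2}\le R,\ E_N\le\rho\}$$
has positive probability for infinitely many terms of the sequence.

Hence there are points $(\phi^i,w^i,\nu^i)\to z$ with $\phi^i_0\to x_0$, with $\int|y|^2d\nu^i\le R^2$, and such that for all $t$,
$$\Big|\phi_t^i-\phi_0^i-\int_{[0,t]\times\mathbb R^n}\big[f(\phi^i_s,y)+\sigma(\phi^i_s,y)S_Nw^i(s)\big]d\nu^i\Big|\le\rho .$$
The second-moment bound passes to $\nu$. It also makes the integrands uniformly integrable, so the displayed inequality passes to the limit. Let $N\to\infty$, using (5), and then let $\rho\to0$. This gives (2). ∎

## 7. The local lower bound

**Proposition 8.** *For every $z\in\mathcal E$ and $r>0$, $\liminf\theta\log\mathbb P(Z\in O_r)\ge-\mathcal I(z)$.*

*Proof.* Let $z=(\phi,w,\nu)$ have finite rate. Put $u=\dot w$ and $\dot h=\mathcal Ku\in L^2$. Take $v$ from Lemma 5, and let $V=\int|v|^2d\nu$.

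If $\kappa=1$, then $u=0$. If $\kappa=0$, then $V=0$; we take $v\equiv0$ and $U\equiv\mathrm{Id}$, and (H3) is not used. Constants may now depend on $z$.

**Step 1: a reference process.** Divide $[0,1]$ into $K=\lceil\delta^{-1/4}\rceil$ blocks $I_i=[i/K,(i+1)/K)$, with the last block closed. Let $\pi_i=K\nu|_{I_i\times\mathbb R^n}$. Approximating $\mathbf 1_{I_i}$ by smooth functions shows that each $\pi_i$ satisfies (11).

On each block, take the solution of (12) with marginal $\pi_i$ given by Lemma 6. Take these solutions independent, concatenate them, and add an independent Brownian motion $\hat\beta$. We obtain a filtered space with a probability $\mathbb Q$, a Brownian motion $(\hat\beta,\hat W)$, and an adapted process $(\tau_t,\hat Y_t)$. This process solves (12) on each block and may jump between blocks.

Write $\hat\phi_t=\phi_{\tau_t}$ and $v_t=v(\tau_t,\hat Y_t)$. We have $|\tau_t-t|\le1/K$, so $\|\hat\phi-\phi\|_\infty\to0$. Also,
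$$(\tau_t,\hat Y_t)\text{ has law }\nu\text{ under }dt\otimes\mathbb Q.\tag{14}$$

For every $G\in L^1(\nu)$,
$$\mathbb E_{\mathbb Q}\sup_t\Big|\int_0^tG(\tau_s,\hat Y_s)\,ds-\int_{[0,t]\times\mathbb R^n}G\,d\nu\Big|\to0.\tag{15}$$
Indeed, for bounded $G$ the block integrals are independent, are bounded by $\sup|G|/K$, and have means $\int_{I_i\times\mathbb R^n}G\,d\nu$. Doob's inequality bounds the left side of (15) by $CK^{-1/2}\sup|G|$. The general case follows by truncation and (14).

Similarly, $\mathbb E_{\mathbb Q}\int_0^1|\dot h_{\tau_s}-\dot h_s|\,ds\to0$. This is clear for continuous $\dot h$, and follows in general by density and (14).

From now on, $o(1)$ denotes a term that tends to zero in $\mathbb Q$-probability, uniformly in $t$. By (2), (15) and the preceding remark,
$$\phi_t=x_0+\int_0^t\big[f(\hat\phi_s,\hat Y_s)+\sigma(\hat\phi_s,\hat Y_s)\dot h_s\big]ds+o(1).\tag{16}$$

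**Step 2: the change of measure.** Choose a finite partition refining the blocks, and let $\underline t$ be the left endpoint of the cell containing $t$. Take the partition so fine that
$$\mathbb P\big(\sup_t|Y_t-Y_{\underline t}|>\delta\big)\le e^{-1/\theta^2},\qquad \mathbb Q\big(\sup_t|\hat Y_t-\hat Y_{\underline t}|>\delta\big)\le\delta.\tag{17}$$
The first probability refers to the original solution of (1). The choice is possible because both laws are already fixed and both processes are uniformly continuous on each block.

On the reference space, define
$$\beta=\hat\beta+\varepsilon^{-1/2}w,\qquad W=\hat W+\delta^{-1/2}\int_0^\cdot c_s\,ds,$$
$$c_t=\mathbf 1_{\{\int_0^t|v_s|^2ds<V+1\}}\,U(\hat\phi_t,Y_{\underline t},\hat Y_{\underline t})\,v_t .$$
Here $(X,Y)$ is the given strong solution, viewed as a Borel functional of $(\beta,W)$. The definition is not circular. At each partition point $s$, the variable $Y_s$ has a version that is a Borel function of $(\beta,W)|_{[0,s]}$. Using these versions, $c$ and $W$ are defined one cell at a time.

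By (H3), $|c_t|\le C|v_t|$ and $\|c\|_{L^2}^2\le C(V+1)$. Novikov's criterion therefore applies to
$$\mathcal D=\exp\Big(-\frac1{\sqrt\varepsilon}\int_0^1u\cdot d\hat\beta-\frac1{\sqrt\delta}\int_0^1c\cdot d\hat W-\frac{\|u\|_{L^2}^2}{2\varepsilon}-\frac{\|c\|_{L^2}^2}{2\delta}\Big).$$
By Girsanov's theorem, $(\beta,W)$ is a Brownian motion under the equivalent measure $\mathcal D\cdot\mathbb Q$. Under that measure, $(X,Y,\beta,W)$ has its original law and solves (1), and the chosen versions agree almost surely with $Y_s$. We therefore write $\mathbb P=\mathcal D\cdot\mathbb Q$.

After multiplication by $\theta$, the stochastic integrals in $\log\mathcal D$ have $\mathbb Q$-variance $O(\theta)$. This includes the endpoint regimes, because $u=0$ if $\kappa=1$ and $c=0$ if $\kappa=0$. Thus
$$-\theta\log\mathcal D=\frac\theta{2\varepsilon}\|u\|_{L^2}^2+\frac\theta{2\delta}\|c\|_{L^2}^2+o(1).\tag{18}$$
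In particular, there is a constant $M_0$ with $\mathbb Q(\mathcal D<e^{-M_0/\theta})\to0$. Every event $A$ satisfies
$$\mathbb Q(A)\le e^{M_0/\theta}\,\mathbb P(A)+\mathbb Q(\mathcal D<e^{-M_0/\theta}).\tag{19}$$

Combine (19) with Proposition 4(a) for $M=M_0+1$, and with (15) and (17). We obtain a constant $R$ such that the event $\mathcal G$ on which
$$\|X\|_\infty+\|Y\|_{L^2}+\|\hat Y\|_{L^2}\le R,\qquad\int_0^1|v_t|^2dt<V+1,$$
$$\sup_t\big(|Y_t-Y_{\underline t}|+|\hat Y_t-\hat Y_{\underline t}|\big)\le2\delta$$
satisfies $\mathbb Q(\mathcal G)\to1$. All pathwise estimates below are made on $\mathcal G$.

We also have
$$X_t=x_0+\int_0^t\big[f(X_s,Y_s)+\sigma(X_s,Y_s)\dot h_s\big]ds+o(1).\tag{20}$$
Indeed, the error in (20) is at most
$$|X_0-x_0|+E_N+C\|S_N(\sqrt\varepsilon\hat\beta)\|_\infty+C\|S_Nw-\dot h\|_{L^2}.$$
Given $\rho>0$, fix $N$ so large that the last term is at most $\rho$ and $\mathbb Q(E_N>\rho)\to0$. This is possible by (5), Proposition 4(b) and (19). The other two terms tend to zero in probability.

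**Step 3: the solution follows the reference process.** Let
$$D=Y-\hat Y,\qquad \Delta_t=\sup_{s\le t}|X_s-\phi_s|,\qquad q=a(X,Y)c-a(\hat\phi,\hat Y)v .$$
By (H3), on $\mathcal G$ we have $a(\hat\phi_t,Y_{\underline t})c_t=a(\hat\phi_t,\hat Y_{\underline t})v_t$. Since $a$ is Lipschitz,
$$|q_t|\le C(|X_t-\hat\phi_t|+\delta)|v_t|\le C(\Delta_t+o(1))|v_t|.\tag{21}$$
The control was chosen so that (21) contains no term $|D_t||v_t|$, which could destroy the contraction. On each block,
$$dD=\delta^{-1}\big[b(X,Y)-b(\hat\phi,\hat Y)+q\big]dt+\delta^{-1/2}\big[a(X,Y)-a(\hat\phi,\hat Y)\big]d\hat W .$$

To handle the jumps between blocks, let $\chi_t=1\wedge\delta^{-1/2}(t-i/K)$ on $I_i$. The set $\{\chi<1\}$ has measure at most $K\sqrt\delta\to0$. The process $\delta\chi|D|^2$ is nonnegative and vanishes at the start of every block. Apply Itô's formula to it on each block, sum up to time $t$, and use (H2). This gives
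$$\frac\lambda2\int_0^t\chi|D|^2ds\le\sqrt\delta\,\|D\|_{L^2}^2+C\int_0^t\big(|X-\hat\phi|^2+|q|^2\big)ds+M_t,$$
where
$$M_t=2\sqrt\delta\int_0^t\chi\,\big\langle D,(a(X,Y)-a(\hat\phi,\hat Y))\,d\hat W\big\rangle .$$
On $\mathcal G$ we have $\langle M\rangle_1\le C\delta$, so $\sup_t|M_t|=o(1)$. By (21),
$$\int_0^t\chi|D|^2ds\le C\int_0^t\Delta_s^2(1+|v_s|^2)\,ds+o(1).\tag{22}$$

Subtracting (16) from (20) gives
$$\Delta_t\le C\int_0^t(\Delta_s+|D_s|)(1+|\dot h_s|)\,ds+o(1).$$
The contribution of $|D|$ on $\{\chi<1\}$ is at most $C\|D\|_{L^2}\|(1+|\dot h|)\mathbf 1_{\{\chi<1\}}\|_{L^2}=o(1)$. The Cauchy–Schwarz inequality and (22) therefore yield
$$\Delta_t^2\le C\int_0^t\Delta_s^2(1+|v_s|^2)\,ds+o(1).$$
On $\mathcal G$, the weight $1+|v_s|^2$ has integral at most $V+2$. Gronwall's lemma, applied pathwise, gives $\Delta_1=o(1)$. Then (22) and the bound on the measure of $\{\chi<1\}$ give $\int_0^1|D|\,dt=o(1)$.

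**Step 4: conclusion.** We have shown that $X\to\phi$ uniformly in $\mathbb Q$-probability, and clearly $\sqrt\varepsilon\beta\to w$. For bounded Lipschitz $G$,
$$\int_0^1|G(t,Y_t)-G(\tau_t,\hat Y_t)|\,dt\le C\Big(K^{-1}+\int_0^1|D|\,dt\Big)=o(1).$$
Together with (15), this gives $\Lambda\to\nu$ in probability. Hence $\mathbb Q(Z\in O_r)\to1$.

It remains to compute the cost. By (H3), on $\mathcal G$,
$$|c_t-v_t|\le C\big(1\wedge(|D_t|+2\delta)\big)|v_t| .$$
Under $dt\otimes\mathbb Q$, the bounded factor tends to zero in measure. By (14), $|v_t|^2$ has a fixed integrable law. Uniform integrability gives $\int_0^1|c_t-v_t|^2dt=o(1)$, and then (15) gives $\|c\|_{L^2}^2=V+o(1)$. By (18) and Lemma 5,
$$-\theta\log\mathcal D\to\frac{\|u\|_{L^2}^2}{2(1-\kappa)}+\frac V{2\kappa}\le\mathcal I(z)\qquad\text{in }\mathbb Q\text{-probability}.$$
For every $\rho>0$,
$$\mathbb P(Z\in O_r)\ge e^{-(\mathcal I(z)+\rho)/\theta}\,\mathbb Q\big(Z\in O_r,\ -\theta\log\mathcal D\le\mathcal I(z)+\rho\big).$$
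The last probability tends to $1$, which proves the proposition. ∎

## 8. Proof of Theorem 1

Propositions 7 and 8 give matching local bounds. By [DZ, Theorem 4.1.11], $\mathcal I$ is lower semicontinuous and $Z$ satisfies the weak LDP with rate function $\mathcal I$.

The sequence $Z$ is exponentially tight. For $X$ and $\Lambda$, use Proposition 4(a), the Arzelà–Ascoli theorem, and the compactness of $\{\nu\in\mathcal M:\int|y|^2d\nu\le R^2\}$. For $\sqrt\varepsilon\beta$, use Fernique's theorem and $\varepsilon\le\theta$. By [DZ, Lemma 1.2.18], the full LDP holds and $\mathcal I$ is good. This proves (i).

The contraction principle gives the LDP for $X$ in the uniform topology, with good rate function $I$. The paths of $X$ lie in the closure of the smooth paths in $C^\alpha$, which is separable. Apply Proposition 4(a) with an exponent in $(\alpha,\alpha_*)$. Compactness of the Hölder embedding shows that $X$ is exponentially tight in $C^\alpha$. The inverse contraction principle [DZ, Theorem 4.2.4] gives (ii).

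Finally, let $\kappa=0$, so that $\theta/\varepsilon\to1$. By (13), an admissible triple has finite rate exactly when $\nu_t=\mu_{\phi_t}$ for almost every $t$. Substituting this into (2) and (3) gives (iii). ∎
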